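\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{question}[lem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tate}{\widehat{\operatorname{Tor}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bbz}{\mathbb{Z}}
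\newcommand{\bbt}{\mathbb{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title[Ext-vanishing and reflexivity]{Ext-vanishing does not imply reflexivity for semidualizing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankild, Sather-Wagstaff, and Taylor asked whether a semidualizing complex $B$ must be reflexive with respect to a semidualizing complex $C$ whenever $\Ext^i_R(B,C)=0$ for $i\gg0$. Their question generalizes the commutative form of Tachikawa's conjecture. We show that the answer is no, even when $B$ and $C$ are modules and all their higher Ext-modules vanish. We give counterexamples over a standard graded artinian algebra and over a reduced Cohen-Macaulay local ring. As an application, we show that the set of primes at which a finitely generated module is semidualizing need not be open.
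\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper $k$ is a field and $q$ is a nonzero element of $k$ that is not a root of unity. Thus $k$ can be any field that is not algebraic over a finite field. Rings are commutative and noetherian, except for matrix rings and the algebra called $\Lambda$.

\

Semidualizing modules were introduced by Foxby~\cite{foxby} as a common generalization of the free module of rank one and the canonical module. Christensen~\cite{christensen} extended the notion to complexes. Sather-Wagstaff and Wicklein~\cite{sww} extended it further, so as to include the injective hull of the residue field, and proved that their $\fa$-adic semidualizing complexes correspond to the ordinary semidualizing complexes over the $\fa$-adic completion. Each of these objects defines a duality, and the dualities are compared by means of one relation: $B$ is \emph{$C$-reflexive} if $\RHom_R(B,C)$ is homologically bounded and $B$ is recovered by dualizing twice with respect to $C$. The following question asks whether the first of these two conditions already implies the second.

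\begin{question}[Frankild, Sather-Wagstaff, and Taylor~\cite{fst}]\label{q:fst}
Let $B$ and $C$ be semidualizing complexes over a ring $R$. If $\Ext^i_R(B,C)=0$ for $i\gg0$, must $B$ be $C$-reflexive?
\end{question}

When $C=R$ and $B$ is dualizing, this asks whether the vanishing of $\Ext^i_R(B,R)$ forces $R$ to be Gorenstein. In that form, with vanishing for all $i\geq1$, it is a conjecture of Avramov, Buchweitz, and \c{S}ega~\cite{abs}, the commutative version of a conjecture of Tachikawa. They proved it for generically Gorenstein rings, hence for reduced rings. It also holds for positively graded algebras over fields of characteristic different from $2$; see~\cite{lms}. In~\cite{fst} it is shown that several conditions slightly stronger than Ext-vanishing are equivalent to reflexivity, and Question~\ref{q:fst} is answered affirmatively in some special cases. As far as we know, the general question has remained open.

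We answer it in the negative; see Theorem~\ref{thm:artin} below.

\begin{thm}\label{thm:A}
For each integer $m\geq2$ there are a standard graded artinian $k$-algebra $R$ of length $288$ and semidualizing $R$-modules $B$ and $C$ such that
\begin{enumerate}[\rm(a)]
\item $\Ext^i_R(B,C)=0$ for all $i\geq1$,
\item the biduality map $B\to\Hom_R(\Hom_R(B,C),C)$ is bijective, and
\item $\Ext^i_R(\Hom_R(B,C),C)$ is zero for $1\leq i<m$ and nonzero for $i=m$.
\end{enumerate}
In particular, $B$ is not $C$-reflexive.
\end{thm}

So the graded case of Tachikawa's conjecture does not extend to pairs of semidualizing modules. The next result, which is Theorem~\ref{thm:reduced}, shows that the reduced case does not extend either.

\begin{thm}\label{thm:B}
There is a reduced Cohen-Macaulay local ring $R$, essentially of finite type over $k$, with semidualizing modules $B$ and $C$ such that $\Ext^i_R(B,C)=0$ for all $i\geq1$ and $B$ is not $C$-reflexive.
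\end{thm}

We do not settle the case $C=R$ of Question~\ref{q:fst}; see Remark~\ref{disc:limits}. Tachikawa's conjectures are now known to fail for noncommutative artin algebras, by~\cite{openai} and~\cite{em}, but we do not use those examples.

The closest earlier work is that of Jorgensen and \c{S}ega~\cite{js1,js2}, who found a module $M$ over an artinian ring with $\Ext^i_R(M,R)=0$ for all $i\geq1$ that is not totally reflexive. Their modules move in a one-parameter family on which the syzygy operator rescales the parameter. This mechanism goes back to Schulz~\cite{schulz}, over a quantum exterior algebra $\Lambda$, and to Gasharov and Peeva~\cite{gp} over commutative rings. It cannot be applied directly here, because a local ring has only finitely many semidualizing modules~\cite{nsw}. We therefore move the ring instead of the module. We let $\Lambda$ act on a free module $V$ over a commutative ring $A$, in such a way that the action distinguishes $A$ from its canonical module. A twisted tensor product of two copies of $V$ over $\Lambda$ is then a module over $A\otimes_kA$. Once this module is built into a larger ring, Ext between two semidualizing modules of that ring is computed by Tate homology over $\Lambda$. The matrices that define the action are modeled on those of~\cite{gp,js2}.

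The rings in Theorem~\ref{thm:A} belong to a single flat family. This gives the following consequence, proved in Theorem~\ref{thm:locus}.

\begin{thm}\label{thm:C}
There are a one-dimensional Cohen-Macaulay algebra $R$ of finite type over $k$ and a finitely generated $R$-module $E$ such that the set of primes $\p$ for which $E_\p$ is semidualizing over $R_\p$ is not open.
\end{thm}

Section~\ref{sec:back} contains background material. Section~\ref{sec:quantum} computes the Tate homology that we need, and Section~\ref{sec:rings} constructs the rings $A$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:transfer}. The final Section~\ref{sec:loci} contains Theorem~\ref{thm:C} and a version of Theorem~\ref{thm:A} for adic semidualizing modules.

\section{Background}\label{sec:back}

Complexes are indexed homologically unless the indices are written as superscripts. We write $\otimes$ for $\otimes_k$ and $X^\vee$ for $\Hom_k(X,k)$. The trivial extension of a ring $Q$ by a module $N$ is denoted $Q\ltimes N$.

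\subsection*{Semidualizing Modules}

\begin{defn}\label{def:sd}
A finitely generated $R$-module $C$ is \emph{semidualizing} if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)=0$ for all $i\geq1$. A finitely generated $R$-module $B$ is then \emph{$C$-reflexive} if $\RHom_R(B,C)$ is homologically bounded and the biduality morphism $B\to\RHom_R(\RHom_R(B,C),C)$ is an isomorphism in the derived category.
\end{defn}

When $\Ext^i_R(B,C)=0$ for all $i\geq1$, reflexivity means that the biduality map of modules is bijective and that $\Ext^i_R(\Hom_R(B,C),C)=0$ for all $i\geq1$.

\begin{fact}\label{fact:reg}
A semidualizing $R$-module $C$ has the same associated primes as $R$, and its localizations are semidualizing. If $R$ is local and $t$ is an $R$-regular nonunit, then $C/tC$ is semidualizing over $R/tR$; see~\cite[Theorem~5.6]{christensen}.
\end{fact}

\begin{fact}\label{fact:kunneth}
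Let $A$ be a finitely generated $k$-algebra, and set $Q=A\otimes A$. For finitely generated $A$-modules $X,X',Y,Y'$, the K\"unneth formula gives
\[
\Ext^*_Q(X\otimes Y,X'\otimes Y')\cong\Ext^*_A(X,X')\otimes\Ext^*_A(Y,Y')
\]
and $(X\otimes A)\Lotimes_Q(A\otimes Y)\simeq X\otimes Y$.
\end{fact}

\subsection*{Orders and Lattices}
Let $P$ be a polynomial ring over $k$ in finitely many variables, possibly none. A \emph{$P$-order} is a commutative $P$-algebra $R$ that is finitely generated and projective as a $P$-module. Such a ring is Cohen-Macaulay, and each of its maximal ideals has height $\dim P$. An \emph{$R$-lattice} is a finitely generated $R$-module that is projective over $P$. For a lattice $X$ we set $X^\dagger=\Hom_P(X,P)$. If $P=k$, then every finitely generated module is a lattice and $X^\dagger=X^\vee$.

\begin{fact}\label{fact:dual}
Let $R$ be a $P$-order and let $X,Y$ be $R$-lattices. Then $X^{\dagger\dagger}\cong X$. For each $R$-module $Z$, adjointness gives
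\[
\RHom_R(Z,X^\dagger)\simeq\RHom_P(Z\Lotimes_RX,P).
\]
It follows that $\Ext^i_R(X^\dagger,Y^\dagger)\cong\Ext^i_R(Y,X)$ for all $i$. Hence $X$ is semidualizing if and only if $X^\dagger$ is. In particular, $R^\dagger$ is semidualizing.
\end{fact}

\subsection*{Tate Homology}
Let $\Lambda$ be a finite-dimensional local self-injective $k$-algebra with residue field $k$. Its enveloping algebra has the same properties. So we may fix an acyclic complex $\bbt$ of finitely generated free $\Lambda$-bimodules with $\coker\partial^{\bbt}_1=\Lambda$. For a right $\Lambda$-module $U$ and a left $\Lambda$-module $W$, set
\[
\Tate^\Lambda_i(U,W)=\HH_i(U\otimes_\Lambda\bbt\otimes_\Lambda W).
\]

\begin{fact}\label{fact:tate}
Each term of $U\otimes_\Lambda\bbt\otimes_\Lambda W$ is a finite direct sum of copies of $U\otimes W$. Thus Tate homology commutes with direct sums and has long exact sequences in each variable.

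Since projective $\Lambda$-modules are injective, $\bbt$ is split exact as a complex of right modules. Hence $\bbt\otimes_\Lambda W$ is an acyclic complex of free modules with $\coker\partial_1=W$. Any two such complexes are homotopy equivalent, so any one of them computes $\Tate^\Lambda_*(U,W)$. In particular, $\Tate^\Lambda_i(U,W)=\Tor^\Lambda_i(U,W)$ for $i\geq1$.
\end{fact}

\section{Modules over a Quantum Exterior Algebra}\label{sec:quantum}

This section isolates the one computation that depends on the choice of $q$.

\begin{notn}\label{notn:lambda}
For the rest of the paper, set
\[
\Lambda=k\langle\xi,\eta\rangle/(\xi^2,\ \eta^2,\ \xi\eta+q\eta\xi).
\]
This local algebra has basis $1,\xi,\eta,\xi\eta$ and socle $k\xi\eta$ on either side, so it is self-injective. Modules over it are left modules unless we say otherwise.

For an endomorphism $\phi$ of a vector space $U$, let $W(\phi)$ be the $\Lambda$-module $U\oplus U$ with
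\[
\xi(u,u')=(0,u)\qquad\text{and}\qquad\eta(u,u')=(0,\phi u).
\]
For $c\in k$, we obtain the two-dimensional module $W(c)\cong\Lambda/\Lambda(\eta-c\xi)$.

For $s\in k^\times$ and a $\Lambda$-module $W$, let $W^s$ be the right $\Lambda$-module with the same underlying space and
\[
w\cdot\xi=s\,\eta w\qquad\text{and}\qquad w\cdot\eta=\xi w.
\]
This is well-defined because $w\cdot(\xi\eta+q\eta\xi)=s(\xi\eta+q\eta\xi)w$.
\end{notn}

\begin{lem}\label{lem:points}
Let $c,c'\in k$ and $s\in k^\times$. The space $\Tate^\Lambda_i(W(c')^s,W(c))$ is one-dimensional if $scc'\in\{q^{i-1},q^i\}$, and it is zero otherwise.
\end{lem}

\begin{proof}
Consider the sequence with $\Lambda$ in each degree, in which $\partial_i$ is right multiplication by $\eta-q^{1-i}c\,\xi$. We have
\[
(\eta-q^{-i}c\,\xi)(\eta-q^{1-i}c\,\xi)=-q^{-i}c\,(\xi\eta+q\eta\xi)=0,
\]
so this is a complex. Each differential has rank $2$, so it is acyclic, and we have $\coker\partial_1=W(c)$. After tensoring with $W(c')^s$, the map $\partial_i$ becomes the endomorphism
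\[
\xi-q^{1-i}sc\,\eta=(1-q^{1-i}scc')\,\xi
\]
of $W(c')$. On this module $\xi$ has rank one and square zero. Since $q\neq1$, at most one of $\partial_i$ and $\partial_{i+1}$ becomes zero. The homology in degree $i$ is one-dimensional when one of them does, and it is zero otherwise.
\end{proof}

\begin{defn}\label{def:neutral}
The class of \emph{neutral} $\Lambda$-modules is the smallest class that contains $W(0)$, is closed under arbitrary direct sums, and contains the third term of a short exact sequence whenever it contains the other two. A $\Lambda$-module $W$ has \emph{type $e$}, for an integer $e\geq0$, if there is a surjection $W\to W(-1)^e$ with neutral kernel. Thus, type $0$ means neutral.
\end{defn}

\begin{disc}\label{disc:neutral}
We use the following observations.
\begin{enumerate}[\rm(a)]
\item\label{disc:n1} A module on which $\eta=0$ and $\ker\xi=\operatorname{Im}\xi$ is a direct sum of copies of $W(0)$, so it is neutral.
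\item\label{disc:n2} If $\phi$ is a nilpotent matrix, then $W(\phi)$ has a finite filtration with factors $W(0)$, so it is neutral.
\item\label{disc:n3} If $W\to W'$ is surjective with neutral kernel and $W'$ has type $e$, then $W$ has type $e$.
\end{enumerate}
\end{disc}

\begin{prop}\label{prop:tate}
Let $W$ and $W'$ have types $e$ and $e'$, and let $s\in k^\times$. Then
\[
\dim_k\Tate^\Lambda_i(W^s,W')=
\begin{cases}
ee'&\text{if $s\in\{q^{i-1},q^i\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Write $\mathcal H(W,W')$ for $\Tate^\Lambda_*(W^s,W')$. When one argument is fixed, the modules in the other argument that make $\mathcal H$ vanish have the closure properties in Definition~\ref{def:neutral}, by Fact~\ref{fact:tate}. Lemma~\ref{lem:points} shows that $\mathcal H(W(c'),W(c))=0$ when $cc'=0$. Hence $\mathcal H$ vanishes when one argument is neutral and the other is of the form $W(c)$. It follows that $\mathcal H$ vanishes when one argument is neutral and the other has a type. The long exact sequences now give
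\[
\mathcal H(W,W')\cong\mathcal H(W,W(-1)^{e'})\cong\mathcal H(W(-1)^e,W(-1)^{e'}),
\]
and Lemma~\ref{lem:points} applies.
\end{proof}

\section{Commutative Rings with a Quantum Action}\label{sec:rings}

Here we construct an artinian ring and a reduced ring that have the following structure.

\begin{defn}\label{def:adm}
An \emph{admissible ring of type $e$} is an order $A$ together with a $k$-algebra homomorphism $\Lambda\to M_g(A)$ such that the $\Lambda$-module $A^g$ is neutral and the $\Lambda$-module $(A^\dagger)^g$ has type $e$.
\end{defn}

\begin{notn}\label{notn:matrices}
Let $S$ be a $k$-algebra with matrices $p,r,x,y\in M_h(S)$ that satisfy
\begin{equation}\label{eq:rel}
p^2=r^2=0,\qquad px+qxr=0,\qquad yp+ry=0,\qquad xy=yx=0.
\end{equation}
Block multiplication shows that the assignments
\[
\xi\mapsto\begin{pmatrix}p&0\\y&r\end{pmatrix}
\qquad\text{and}\qquad
\eta\mapsto\begin{pmatrix}0&x\\0&0\end{pmatrix}
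\]
define a homomorphism $\Lambda\to M_{2h}(S)$. So $X\mapsto X^{2h}$ is an exact functor from $S$-modules to $\Lambda$-modules. We say that $X$ is neutral, or has type $e$, if this is true of $X^{2h}$. Every $S$-algebra inherits this structure.

A matrix in $M_h(S)$ is \emph{exact on $X$} if its kernel on $X^h$ equals its image.
\end{notn}

\begin{lem}\label{lem:triangular}
Let $X$ be an $S$-module on which $p$ and $r$ are exact. If the entries of $x$ annihilate $X$, or if the entries of $y$ do, then $X$ is neutral.
\end{lem}

\begin{proof}
In the first case $0\oplus X^h$ is a $\Lambda$-submodule of $X^{2h}$, and in the second case $X^h\oplus0$ is. On this submodule and on the quotient, $\eta$ acts as zero and $\xi$ acts as $p$ or $r$. Apply Remark~\ref{disc:neutral}\eqref{disc:n1}.
\end{proof}

The next lemma is the source of the difference between a ring and its canonical module.

\begin{lem}\label{lem:kronecker}
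Consider the scalar matrices
\[
\mathsf p=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\mathsf r=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\mathsf x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\mathsf y=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
and let $\sigma\in M_h(k)$ be invertible. Let $L=L_0\oplus L_1$ be an $S$-module with $L_0=L_1=k^2$. Assume that the $(i,j)$ entries of $p,r,x,y$ annihilate $L_1$, and that they map $L_0$ to $L_1$ by $\sigma_{ij}\mathsf p$, $\sigma_{ij}\mathsf r$, $\sigma_{ij}\mathsf x$, $\sigma_{ij}\mathsf y$, respectively. Then $L$ is neutral and $L^\vee$ has type $h$.
\end{lem}

\begin{proof}
Let $\mu$ be an indeterminate. The operator $\xi+\mu\eta$ annihilates $L_1^{2h}$, and it maps $L_0^{2h}$ to $L_1^{2h}$ by the matrix $\Delta(\mu)\otimes\sigma$, where
\[
\Delta(\mu)=\begin{pmatrix}\mathsf p&\mu\mathsf x\\\mathsf y&\mathsf r\end{pmatrix}.
\]
As $\mathsf p$ is the identity and $\mathsf{yx}=0$, we have $\det\Delta(\mu)=\det(\mathsf r-\mu\mathsf{yx})=-1$. Define $\phi$ by $1+\mu\phi=\Delta(0)^{-1}\Delta(\mu)$. Then $L^{2h}\cong W(\phi)^h$. Since $\det(1+\mu\phi)=1$, the matrix $\phi$ is nilpotent, so $L$ is neutral.

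On $L^\vee$ the four scalar matrices are replaced by their transposes. The determinant becomes
\[
\det(\mathsf r^{\mathsf T}-\mu\,\mathsf y^{\mathsf T}\mathsf x^{\mathsf T})=\det(\mathsf r-\mu\mathsf{xy})=-(1-\mu).
\]
So $(L^\vee)^{2h}\cong W(\psi)^h$ with $\det(1+\mu\psi)=1-\mu$. Thus $\psi$ is similar to the direct sum of the scalar $-1$ and a nilpotent matrix, and $L^\vee$ has type $h$.
\end{proof}

\subsection*{An Artinian Ring}

\begin{prop}\label{prop:artinA}
There is an admissible ring $A$ of type $1$ that is a standard graded $k$-order with Hilbert series $(1+t)(1+5t)$. One has $g=2$, and $\xi$ and $\eta$ act by matrices of linear forms.
\end{prop}

\begin{proof}
Set
\[
G=k[p,r,x,y]/(p^2,\ r^2,\ x^2,\ y^2,\ xy,\ px+qxr,\ yp+ry).
\]
The relations~\eqref{eq:rel} hold in $G$ with $h=1$. With $G_0=k[p,r]/(p^2,r^2)$, we have
\[
G=G_0\ltimes\bigl(G_0/(p+qr)\oplus G_0/(p+r)\bigr),
\]
where $x$ and $y$ generate the two cyclic summands. So $G$ has Hilbert series $1+4t+3t^2$, and it has a filtration with factors $G_0$, $G_0/(p+qr)$, and $G_0/(p+r)$. Each factor is annihilated by $x$ and $y$ and is isomorphic to its own $k$-dual. Also, $p$ and $r$ are exact on each factor. By Lemma~\ref{lem:triangular}, both $G$ and $G^\vee$ are neutral.

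The relations of $G$ are quadratic, so the prescription in Lemma~\ref{lem:kronecker}, with $\sigma=1$, defines a $G$-module $L$. Set $A=G\ltimes L$, with $L_0$ in degree $1$ and $L_1$ in degree $2$. This ring is standard graded with Hilbert series $1+6t+5t^2$. As $G$-modules, $A=G\oplus L$ and $A^\vee=G^\vee\oplus L^\vee$. Lemma~\ref{lem:kronecker} shows that $A$ is neutral and that $A^\vee$ has type $1$.
\end{proof}

\subsection*{A Reduced Ring}
Trivial extensions are not reduced, so we replace them with fiber products, as in the amalgamated duplications of D'Anna and Fontana~\cite{df}. Call a $k$-algebra \emph{split reduced} if it embeds in a finite product of polynomial rings over $k$. This property passes to subalgebras, finite products, and tensor products.

\begin{lem}\label{lem:glue}
Let $Q$ be a $P$-order, let $N$ be a $Q$-lattice, and let $\pi\colon Q^n\to N$ be a surjection. Set
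\[
Q'=Q[u,w_1,\dots,w_n]/(w_1^2-uw_1,\dots,w_n^2-uw_n).
\]
Map $Q'$ onto $Q\ltimes N$ by sending $u$ to $0$ and $w_i$ to the image under $\pi$ of the $i$th basis vector. Let $R$ be the fiber product $Q'\times_{Q\ltimes N}Q'$, so that there is an exact sequence of $Q[u]$-modules
\begin{equation}\label{eq:glue}
0\to R\to Q'\times Q'\to Q\ltimes N\to0.
\end{equation}
\begin{enumerate}[\rm(a)]
\item\label{glue1} The ring $R$ is a $P[u]$-order, and it is split reduced if $Q$ is.
\item\label{glue2} As a $Q$-module, $R$ is the direct sum of $\ker\pi$ and a free module.
\item\label{glue3} There is a surjection of $Q$-modules $\Hom_{P[u]}(R,P[u])\to Q^\dagger\oplus N^\dagger$ whose kernel is a direct sum of copies of $Q^\dagger$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{glue1} The ring $Q'$ is free over $Q[u]$, with basis the squarefree monomials $w_I$ in the $w_i$. The module $Q\ltimes N$ is projective over $P=P[u]/(u)$, so it has projective dimension one over $P[u]$. By~\eqref{eq:glue}, $R$ is projective over $P[u]$. The substitutions $w_i\mapsto0$ and $w_i\mapsto u$ define a homomorphism $Q'\to Q[u]^{2^n}$ that becomes bijective when $u$ is inverted. It is injective because $u$ is regular on $Q'$. This proves the second assertion.

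\eqref{glue2} As a $Q$-module, $R$ is the direct sum of $Q'$ and the kernel of $Q'\to Q\ltimes N$. The elements $u^jw_I$ form a $Q$-basis of $Q'$, and all of them except $1,w_1,\dots,w_n$ map to zero. So the kernel is the direct sum of $\ker\pi$ and a free module.

\eqref{glue3} Apply $\Hom_{P[u]}(-,P[u])$ to~\eqref{eq:glue}. The dual of $Q'\times Q'$ is a direct sum of copies of $Q^\dagger[u]$, and $\Ext^1_{P[u]}(Q\ltimes N,P[u])\cong\Hom_P(Q\ltimes N,P)$.
\end{proof}

\begin{prop}\label{prop:reducedA}
There is a split reduced admissible ring $A$ of type $2$ that is an order over a polynomial ring in three variables.
\end{prop}

\begin{proof}
\emph{Step 1: the matrices.} Set $S_0=k[u_0,v_0,u_1,v_1]/(u_0v_0,u_1v_1)$. This is a split reduced graded Gorenstein order over $P=k[u_0+v_0,\,u_1+v_1]$. For $c\in k^\times$, set $I_c=(u_0-cu_1,\ v_0-cv_1)$. The quotient $S_0/I_c\cong k[u_1,v_1]/(u_1v_1)$ is Gorenstein of dimension one, so it has projective dimension one over $P$. Define a subring $S\subseteq S_0^3$ by the exact sequence of $S$-modules
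\begin{equation}\label{eq:S}
0\to S\to S_0^3\to S_0/I_1\oplus S_0/I_q\to0,
\end{equation}
where the last map is $(f_0,f_1,f_2)\mapsto(f_1-f_0,f_2-f_0)$. Then $S$ is a split reduced graded $P$-order. It contains $S_0$ diagonally, and $S=S_0\oplus I_1\oplus I_q$. Consider the following matrices in $M_2(S)\subseteq M_2(S_0)^3$:
\[
p=\begin{pmatrix}0&u_0\\v_0&0\end{pmatrix},\quad
r=\begin{pmatrix}0&u_1\\v_1&0\end{pmatrix},\quad
x=(0,\,0,\,p-qr),\quad
y=(0,\,p-r,\,0).
\]
We have $p^2=r^2=0$ and $xy=yx=0$. Moreover,
\[
p(p-qr)+q(p-qr)r=0\qquad\text{and}\qquad(p-r)p+r(p-r)=0.
\]
Thus, the relations~\eqref{eq:rel} hold with $h=2$.

\emph{Step 2: $S$ and $S^\dagger$ are neutral.} The matrices $p$ and $r$ are exact on $S_0$. They are also exact on $S_0/I_c$, where $p=cr$. Each of the three factors of $S_0^3$ is annihilated by the entries of $x$ or by those of $y$, and so is each summand of the last term of~\eqref{eq:S}. By Lemma~\ref{lem:triangular} these five modules are neutral, so $S$ is neutral. Since $S_0$ and $S_0/I_c$ are graded Gorenstein rings, dualizing~\eqref{eq:S} over $P$ gives an exact sequence of $S$-modules
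\[
0\to S_0^3\to S^\dagger\to S_0/I_1\oplus S_0/I_q\to0.
\]
So $S^\dagger$ is neutral as well.

\emph{Step 3: the ring $A$.} The eight nonzero entries of $p,r,x,y$ form a basis for the degree-one part of $S$. Hence the prescription in Lemma~\ref{lem:kronecker}, with $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, defines a graded $S$-module $L$. It is neutral, and $L^\vee$ has type $2$. Choose an exact sequence
\[
0\to N\to F_1\to F_0\to L\to0
\]
in which the $F_i$ are finitely generated free $S$-modules. Then $N$ is neutral, and it is a lattice because $\dim P=2$. Local duality gives $\Ext^2_P(L,P)\cong L^\vee$ and $\Ext^i_P(L,P)=0$ for $i<2$. So there is an exact sequence
\[
0\to F_0^\dagger\to F_1^\dagger\to N^\dagger\to L^\vee\to0.
\]
By Step~2 and Remark~\ref{disc:neutral}\eqref{disc:n3}, the module $N^\dagger$ has type $2$.

Let $A$ be the ring obtained by applying Lemma~\ref{lem:glue} to a surjection $S^n\to N$. It is a split reduced $P[u]$-order. Part~\eqref{glue2} of that lemma shows that $A$ is neutral, and part~\eqref{glue3} shows that $\Hom_{P[u]}(A,P[u])$ has type $2$.
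\end{proof}

\section{Transfer to Semidualizing Modules}\label{sec:transfer}

In this section we convert Proposition~\ref{prop:tate} into statements about semidualizing modules, and we prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{An Acyclic Complex}

\begin{notn}\label{notn:T}
Let $A$ be an admissible ring of type $e\geq1$, and let $s\in k^\times$. Set $\omega=A^\dagger$ and $Q=A\otimes A$, and consider the $Q$-modules
\[
\omega_1=\omega\otimes A,\qquad\omega_2=A\otimes\omega,\qquad\Omega=\omega\otimes\omega.
\]
By Facts~\ref{fact:kunneth} and~\ref{fact:dual} they are semidualizing, and $\omega_1\Lotimes_Q\omega_2\simeq\Omega$. The actions of $A$ and $\Lambda$ on $V=A^g$ commute. Hence
\[
T=V^s\otimes_\Lambda\bbt\otimes_\Lambda V
\]
is a complex of finitely generated free $Q$-modules, the two factors of $Q$ acting on the two copies of $V$. Set $N=\coker\partial_1^T=V^s\otimes_\Lambda V$.
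\end{notn}

\begin{prop}\label{prop:T}
The complexes $T$, $\omega_1\otimes_QT$, and $\omega_2\otimes_QT$ are acyclic. If $s\notin q^{\bbz}$, then $\Omega\otimes_QT$ is acyclic. If $s=q^n$, then $\HH_i(\Omega\otimes_QT)$ has dimension $e^2$ over $k$ for $i=n$ and $i=n+1$, and it is zero for all other $i$.
\end{prop}

\begin{proof}
For $A$-modules $X$ and $Y$, we have
\[
\HH_i((X\otimes Y)\otimes_QT)\cong\Tate^\Lambda_i((X^g)^s,Y^g).
\]
Now $A^g$ has type $0$ and $\omega^g$ has type $e$, so Proposition~\ref{prop:tate} applies.
\end{proof}

\subsection*{Extension of Scalars}
The next lemma refines the standard argument that puts the cycles of a suitable acyclic complex in an Auslander class; compare~\cite[Sections~4 and~5]{christensen}.

\begin{lem}\label{lem:auslander}
Let $K$ and $K'$ be finitely generated $Q$-modules, set $K''=K\otimes_QK'$, and let $m\geq2$. Assume that
\begin{enumerate}[\rm(1)]
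\item\label{aus1} the natural map $K'\to\Hom_Q(K,K'')$ is bijective, and $\Ext^i_Q(K,K'')=0$ for all $i\geq1$,
\item\label{aus2} the complex $K'\otimes_QT$ is acyclic, and
\item\label{aus3} $\HH_i(K''\otimes_QT)=0$ for $-m<i\leq0$.
\end{enumerate}
Let $Y$ be the direct sum of $N$ and a free $Q$-module. Then the natural map
\[
K'\otimes_QY\to\Hom_Q(K,K''\otimes_QY)
\]
is bijective, one has $\Ext^i_Q(K,K''\otimes_QY)=0$ for $1\leq i<m$, and
\[
\Ext^m_Q(K,K''\otimes_QY)\cong\Hom_Q(K,\HH_{-m}(K''\otimes_QT)).
\]
\end{lem}

\begin{proof}
The functors $\Ext^i_Q(K,-)$ commute with direct sums, so by~\eqref{aus1} we may assume that $Y=N$. Let $J$ be the cochain complex with $J^j=K''\otimes_QT_{-j-1}$ for $j\geq0$ and $J^j=0$ for $j<0$. Since $m\geq2$, assumption~\eqref{aus3} gives $\HH^0(J)\cong K''\otimes_QN$. For $j\geq1$ we have $\HH^j(J)=\HH_{-j-1}(K''\otimes_QT)$. Thus there is an exact triangle
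\begin{equation}\label{eq:triangle}
K''\otimes_QN\to J\to Z\to
\end{equation}
with $\HH^j(Z)=0$ for $j<m-1$ and $\HH^{m-1}(Z)=\HH_{-m}(K''\otimes_QT)$. Consequently, $\Ext^j_Q(K,Z)=0$ for $j<m-1$, and
\[
\Ext^{m-1}_Q(K,Z)\cong\Hom_Q(K,\HH_{-m}(K''\otimes_QT)).
\]

By~\eqref{aus1}, the terms of $J$ are acyclic for $\Hom_Q(K,-)$. So $\RHom_Q(K,J)$ is represented by $\Hom_Q(K,J)$, which has $K'\otimes_QT_{-j-1}$ in degree $j\geq0$. By~\eqref{aus2}, the natural map from $K'\otimes_QN$ to this complex is a quasiisomorphism. The conclusions now follow from the long exact sequence obtained by applying $\RHom_Q(K,-)$ to~\eqref{eq:triangle}.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $R$ be a noetherian $Q$-algebra that, as a $Q$-module, is the direct sum of $N$ and a free module. Set
\[
B=R\otimes_Q\omega_1,\qquad B'=R\otimes_Q\omega_2,\qquad E=B\otimes_RB'\cong R\otimes_Q\Omega.
\]
\begin{enumerate}[\rm(a)]
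\item\label{tr1} The $R$-modules $B$ and $B'$ are semidualizing, and for $i\geq1$ one has
\[
\Tor^R_i(B,B')\cong\HH_i(\Omega\otimes_QT).
\]
\item\label{tr2} Assume that $s\notin q^{\bbz}$, or that $s=q^{-m-1}$ with $m\geq2$. Then $\Tor_i^R(B,B')=0$ for all $i\geq1$, and the natural maps $B\to\Hom_R(B',E)$ and $R\to\Hom_R(E,E)$ are bijective.
\item\label{tr3} If $s\notin q^{\bbz}$, then $\Ext^i_R(B',E)=0=\Ext^i_R(E,E)$ for all $i\geq1$.
\item\label{tr4} If $s=q^{-m-1}$ with $m\geq2$, then $\Ext^i_R(B',E)$ and $\Ext^i_R(E,E)$ are zero for $1\leq i<m$ and nonzero for $i=m$.
\end{enumerate}
\end{thm}

\begin{proof}
The complex $T_{\geq0}$ is a free resolution of $N$. So for each $Q$-module $K$ and each $i\geq1$ we have $\Tor_i^Q(K,R)\cong\HH_i(K\otimes_QT)$. If these modules vanish, then
\begin{equation}\label{eq:adj}
\Ext^i_R(R\otimes_QK,X)\cong\Ext^i_Q(K,X)
\end{equation}
for every $R$-module $X$ and every $i$.

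\eqref{tr1} By Proposition~\ref{prop:T}, the isomorphism~\eqref{eq:adj} holds for $K=\omega_j$, and Lemma~\ref{lem:auslander} applies to $(K,K')=(\omega_j,Q)$ for every $m$. With $Y=R$, this says that $R\otimes_Q\omega_j$ is semidualizing over $R$. Furthermore,
\[
B\Lotimes_RB'\simeq R\Lotimes_Q\omega_1\Lotimes_Q\omega_2\simeq R\Lotimes_Q\Omega,
\]
which gives the formula for Tor.

\eqref{tr2}--\eqref{tr4} If $s\notin q^\bbz$, then $\Omega\otimes_QT$ is acyclic. If $s=q^{-m-1}$, then its homology lies in degrees $-m$ and $-m-1$. In both cases the Tor-modules vanish, and~\eqref{eq:adj} holds for $K=\Omega$ as well as for $K=\omega_2$.

Apply Lemma~\ref{lem:auslander} with $Y=R$ to the pairs $(K,K')=(\omega_2,\omega_1)$ and $(K,K')=(\Omega,Q)$. For both pairs $K''=\Omega$. Hypothesis~\eqref{aus1} holds by Fact~\ref{fact:kunneth}, and hypotheses~\eqref{aus2} and~\eqref{aus3} hold by Proposition~\ref{prop:T}; when $s\notin q^\bbz$, they hold for every $m$. This gives the bijections and the vanishing statements.

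Finally, in case~\eqref{tr4} the module $H=\HH_{-m}(\Omega\otimes_QT)$ is nonzero of finite length. Since $K$ is semidualizing, it has full support, so $\Hom_Q(K,H)\neq0$.
\end{proof}

We pass from Tor to Ext by duality.

\begin{lem}\label{lem:dualize}
Let $R$ be an order, let $B$ and $B'$ be semidualizing $R$-modules with $\Tor^R_i(B,B')=0$ for all $i\geq1$, and set $E=B\otimes_RB'$. Assume that $B'$ and $E$ are lattices, and set $C=(B')^\dagger$.
\begin{enumerate}[\rm(a)]
\item The module $C$ is semidualizing, $\Hom_R(B,C)\cong E^\dagger$, and $\Ext^i_R(B,C)=0$ for all $i\geq1$.
\item One has $\Ext^i_R(\Hom_R(B,C),C)\cong\Ext^i_R(B',E)$ for all $i$. For $i=0$, this identifies the biduality map of $B$ with the natural map $B\to\Hom_R(B',E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fact~\ref{fact:dual} shows that $C$ is semidualizing, that $\RHom_R(B,C)\simeq E^\dagger$, and that $\Ext^i_R(E^\dagger,(B')^\dagger)\cong\Ext^i_R(B',E)$. The biduality map sends $b\in B$ to the map $E^\dagger\to(B')^\dagger$ given by $\varphi\mapsto\varphi(b\otimes-)$. This map is the dual of the map $B'\to E$ given by $b'\mapsto b\otimes b'$.
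\end{proof}

\subsection*{The Counterexamples}
The next result contains Theorem~\ref{thm:A}.

\begin{thm}\label{thm:artin}
Let $A$ be the ring of Proposition~\ref{prop:artinA}. For $s\in k^\times$, set $R_s=Q\ltimes N$. Define $B$, $B'$, and $E$ over $R=R_s$ as in Theorem~\ref{thm:transfer}, and set $C=(B')^\vee$. Then $R$ is standard graded with Hilbert series
\[
(1+5t)^2(1+6t+t^2),
\]
so it has length $288$. The modules $B$ and $C$ are semidualizing, and the following hold.
\begin{enumerate}[\rm(a)]
\item\label{art1} If $s\notin q^\bbz$, then $B$ is $C$-reflexive and $E$ is semidualizing.
\item\label{art2} If $s=q^n$ with $n\geq1$, then the integers $i\geq1$ with $\Ext^i_R(B,C)\neq0$ are exactly $n$ and $n+1$.
\item\label{art3} If $s=q^{-m-1}$ with $m\geq2$, then $\Ext^i_R(B,C)=0$ for all $i\geq1$, the biduality map of $B$ is bijective, and $\Ext^i_R(\Hom_R(B,C),C)$ is zero for $1\leq i<m$ and nonzero for $i=m$. Neither $E$ nor $\Hom_R(B,C)$ is semidualizing.
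\end{enumerate}
\end{thm}

\begin{proof}
The module $N=V^s\otimes_\Lambda V$ is a graded quotient of $V\otimes V$, so it is generated in degree zero. We have $\Tor^\Lambda_i(V^s,V)=\HH_i(T)=0$ for $i\geq1$. Therefore the Hilbert series of $N$ is
\[
\frac{H_V(t)^2}{H_\Lambda(t)}=\frac{4(1+t)^2(1+5t)^2}{(1+t)^2}=4(1+5t)^2.
\]
Placing the generators of $N$ in degree one makes $R$ standard graded, with Hilbert series $(1+5t)^2\bigl((1+t)^2+4t\bigr)$.

The modules $B$ and $C$ are semidualizing by Theorem~\ref{thm:transfer}\eqref{tr1} and Fact~\ref{fact:dual}. Since $\Ext^i_R(B,C)\cong\Tor_i^R(B,B')^\vee$, part~\eqref{art2} follows from Theorem~\ref{thm:transfer}\eqref{tr1} and Proposition~\ref{prop:T}. Every finitely generated $R$-module is a lattice, so parts~\eqref{art1} and~\eqref{art3} follow from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:dualize}.
\end{proof}

Here is Theorem~\ref{thm:B}.

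\begin{thm}\label{thm:reduced}
There is a reduced Cohen-Macaulay local ring of dimension $7$, essentially of finite type over $k$, with semidualizing modules $B$ and $C$ such that $\Ext^i(B,C)=0$ for all $i\geq1$ and $B$ is not $C$-reflexive.
\end{thm}

\begin{proof}
Let $A$ be the ring of Proposition~\ref{prop:reducedA}, fix $m\geq7$, and take $s=q^{-m-1}$. The ring $Q$ is a split reduced order over a polynomial ring $P$ in six variables, and $\omega_2$ and $\Omega$ are $Q$-lattices. Set $N'=\coker\partial^T_0$.

Let $K$ be one of the modules $Q$, $\omega_2$, and $\Omega$. By Proposition~\ref{prop:T}, we have $\HH_i(K\otimes_QT)=0$ for $i\geq-6$. So the sequence
\[
0\to K\otimes_QN'\to K\otimes_QT_{-2}\to\cdots\to K\otimes_QT_{-7}
\]
is exact. It exhibits $K\otimes_QN'$ as a sixth syzygy over $P$, so this module is a lattice. Also, $\Tor_1^Q(K,N')=\HH_0(K\otimes_QT)=0$.

In particular $N'$ is a lattice, and we may apply Lemma~\ref{lem:glue} to the surjection $T_{-1}\to N'$, whose kernel is $N$. We obtain a reduced $P[u]$-order $R$ that, as a $Q$-module, is the direct sum of $N$ and a free module. Define $B$, $B'$, and $E$ as in Theorem~\ref{thm:transfer}.

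The sequence~\eqref{eq:glue} for this ring remains exact after tensoring with $K$:
\[
0\to K\otimes_QR\to K\otimes_Q(Q'\times Q')\to K\oplus(K\otimes_QN')\to0.
\]
The middle term is projective over $P[u]$, and the last term is projective over $P[u]/(u)$. Hence $K\otimes_QR$ is projective over $P[u]$. Thus $B'$ and $E$ are $R$-lattices.

By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:dualize}, the modules $B$ and $C=(B')^\dagger$ are semidualizing, $\Ext^i_R(B,C)=0$ for all $i\geq1$, and $\Ext^m_R(\Hom_R(B,C),C)\neq0$. Localize at a maximal ideal in the support of this last module.
\end{proof}

\begin{disc}\label{disc:limits}
The construction keeps Ext-vanishing that is already present over $Q$ while destroying reflexivity. It does not create Ext-vanishing. For instance, $Q$ is a direct summand of $R_s$, so~\eqref{eq:adj} shows that $\Ext^i_Q(\omega_1,Q)$ is a direct summand of $\Ext^i_{R_s}(B,R_s)$. For this reason the construction gives no information on the case $C=R$ of Question~\ref{q:fst}. Our argument also does not cover fields that are algebraic over a finite field, nor does it produce a domain.
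\end{disc}

\section{Semidualizing Loci and Adic Semidualizing Modules}\label{sec:loci}

By Theorem~\ref{thm:transfer}\eqref{tr4}, a module over an algebra of length $288$ can satisfy the conditions of Definition~\ref{def:sd} through any prescribed degree and still fail to be semidualizing. Letting $s$ vary turns this into Theorem~\ref{thm:C}.

\begin{thm}\label{thm:locus}
There are a finite flat $k[t,t^{-1}]$-algebra $\mathcal R$ with irreducible spectrum and a finitely generated $\mathcal R$-module $\mathcal E$ that is semidualizing at the generic point but not at infinitely many closed points. In particular, the set of primes at which $\mathcal E$ is semidualizing is not open, or even constructible.
\end{thm}

\begin{proof}
Let $A$ be the ring of Proposition~\ref{prop:artinA}, and set $D=k[t,t^{-1}]$. Carry out the construction of Notation~\ref{notn:T} over $D$, with the unit $t$ in place of $s$. This gives a complex $\mathcal T$ of finitely generated free $(D\otimes Q)$-modules.

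For each prime $\p$ of $D$, the complex $\kappa(\p)\otimes_D\mathcal T$ is the complex $T$ formed over the field $\kappa(\p)$, with $s$ the image of $t$. It is acyclic by Proposition~\ref{prop:T}. Since $D$ is a principal ideal domain, the universal coefficient theorem and Nakayama's lemma show that $\mathcal T$ is acyclic. So $\mathcal N=\coker\partial_1^{\mathcal T}$ embeds in $\mathcal T_{-1}$ and is free over $D$.

Set $\mathcal R=(D\otimes Q)\ltimes\mathcal N$ and $\mathcal E=\mathcal R\otimes_Q\Omega$. The ring $\mathcal R$ is finite and free over $D$, and its reduction is $D$. At the generic point, $\mathcal R$ and $\mathcal E$ localize to the ring $R_t$ and the module $E$ formed over $k(t)$. This module is semidualizing by Theorem~\ref{thm:artin}\eqref{art1}.

Now let $s=q^{-m-1}$ with $m\geq2$, and let $\m$ be the maximal ideal of $\mathcal R$ that contains $t-s$. The element $t-s$ is $\mathcal R$-regular. If $\mathcal E_\m$ were semidualizing, then $\mathcal E/(t-s)\mathcal E=E$ would be semidualizing over $R_s$ by Fact~\ref{fact:reg}. This contradicts Theorem~\ref{thm:artin}\eqref{art3}.

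Finally, a constructible subset of $\operatorname{Spec}\mathcal R$ that contains the generic point has finite complement.
\end{proof}

We end with the adic form of Theorem~\ref{thm:A}. Recall from~\cite{sww} that an $\fa$-torsion module $M$ over a ring $S$ is \emph{$\fa$-adically semidualizing} if each $\Ext^i_S(S/\fa,M)$ is finitely generated, the homothety map $\widehat S^{\fa}\to\Hom_S(M,M)$ is bijective, and $\Ext^i_S(M,M)=0$ for all $i\geq1$.

\begin{cor}\label{cor:adic}
For each $d\geq1$ there are a $d$-dimensional Cohen-Macaulay ring $S$, an ideal $\fa$ of height $d$, and $\fa$-adically semidualizing modules $M$ and $M'$ such that $\Ext^i_S(M,M')=0$ for all $i\geq1$, but $\Hom_S(M,M')$ is not semidualizing over $\widehat S^{\fa}$.
\end{cor}

\begin{proof}
Take $R$, $B$, and $C$ as in Theorem~\ref{thm:artin}\eqref{art3}. Set $S=R[t_1,\dots,t_d]$ and $\fa=(t_1,\dots,t_d)$. The $S$-modules $S\otimes_RB$ and $S\otimes_RC$ are semidualizing, and their local cohomology with respect to $\fa$ is concentrated in degree $d$. By~\cite[Corollary~4.8]{sww}, the functor $\mathbf R\Gamma_\fa$ takes semidualizing complexes to $\fa$-adically semidualizing complexes. So the modules $M=\HH^d_\fa(S\otimes_RB)$ and $M'=\HH^d_\fa(S\otimes_RC)$ are $\fa$-adically semidualizing. Greenlees-May duality~\cite{ajl} gives the first isomorphism below, where $\mathbf L\Lambda^\fa$ denotes derived completion:
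\[
\RHom_S(M,M')\simeq\mathbf L\Lambda^\fa\bigl(S\otimes_R\RHom_R(B,C)\bigr)\simeq\Hom_R(B,C)[\![t_1,\dots,t_d]\!].
\]
The last module is not semidualizing over $R[\![t_1,\dots,t_d]\!]$, by Fact~\ref{fact:reg} and Theorem~\ref{thm:artin}\eqref{art3}.
\end{proof}

\end{document}
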